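\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cK}{{\cal K}}
\newcommand{\cR}{{\cal R}}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\Large\bf Euclidean wormholes, their negative modes,\\[.3cm] and the geometry of moduli space}\\[.8cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The effects ascribed to axion wormholes depend on whether these saddle points have negative modes. So far this has been settled only for special models, with at most one dilaton. We treat any number of axions and saxions, in flat space or AdS of any dimension $D\geq 3$. Under three conditions on the geodesic traced out in moduli space, we prove that the quadratic action is non-negative on the constraint surface. In flat space the conditions hold for all regular reflection-symmetric wormholes of the standard symmetric moduli spaces, and for all regular homogeneous wormholes of the ${\cal N}=1$ axiverse. In AdS, an axion-dilaton wormhole is stable precisely when its charge is non-decreasing with its size, one borderline case aside. Regularity alone does not imply stability. Wormholes without reflection symmetry have infinitely many negative modes, and a simple two-axion wormhole which is stable in minisuperspace has inhomogeneous ones.
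\end{abstract}

\tableofcontents

\section{Introduction}

If topology change contributes to the path integral of gravity, its simplest representative is the Giddings-Strominger wormhole~\cite{GS}. Much has been built on this saddle point, from Coleman's $\alpha$ parameters~\cite{Coleman} and gravitationally induced axion potentials to the recent arguments for the axionic Weak Gravity Conjecture~\cite{DILY,MMM}. Its interpretation as an instanton requires that it have no negative modes. The review~\cite{HMS} left this as an open problem, and pointed to dilatons and a cosmological constant as further complications.

The question has a long history. Negative modes were reported in~\cite{RS,KLM,HTV}, while none were found in~\cite{AU}. Loges, Shiu and Sudhir~\cite{LSS} then showed that the 4d wormhole with a single axion is stable once the constraints are imposed and the flux is held fixed. One massless dilaton was added in~\cite{JLL} for homogeneous modes, and in~\cite{HMMTV} for all modes, using numerics. Marolf and Missoni~\cite{MM} resolved the apparent singularities of that analysis at the throat and obtained positivity by a method which they call pseudo-analytic. There are also results for axions in AdS$_3$~\cite{LS} and in de Sitter space~\cite{dS,IT}, and for the BPS limit of the axion-dilaton system~\cite{Rey}.

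String theory requires more. Its regular wormholes are typically charged under several axions and move through a curved moduli space of large dimension~\cite{AOP,MRVV}. Those relevant for holography live in AdS. To our knowledge, no stability proof covers these cases.

In this paper we give one, using the same notion of stability as~\cite{LSS,HMMTV,MM}. The central result is the identity (\ref{squares}) below. It writes the quadratic action as a sum of squares with a single negative term, which is controlled by the Hamiltonian constraint. The identity holds in all partial waves and is regular at the throat. Its consequences are as follows.
\begin{itemize}
\item For arbitrary kinetic matrices, three conditions on the background exclude negative modes (Theorem~\ref{general}).
\item In flat space they follow from regularity and reflection symmetry, both for symmetric moduli spaces and for the homogeneous wormholes of~\cite{MRVV}. In AdS they follow from one further inequality (Theorem~\ref{models}).
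\item Negative modes do appear if reflection symmetry is lost, if the AdS inequality fails for a single axion-dilaton pair, or if moduli space is too strongly curved (Theorem~\ref{unstable}).
\end{itemize}
We borrow the geodesic description of wormholes from~\cite{AOP}, and the splitting of fluctuations along and across a trajectory from multi-field inflation~\cite{GWBM}. Completing squares with a Riccati equation goes back to Legendre and Jacobi.

We start in Sect.~\ref{setup} with the background and the definition of a negative mode. The general criterion is proved in Sect.~\ref{proof} and applied in Sect.~\ref{apps}. Instabilities are the subject of Sect.~\ref{inst}. We conclude in Sect.~\ref{conc}, where we also state the limits of our results.

\section{From wormholes to geodesics}\label{setup}

\subsection{Axions and saxions}

We work in $D=d+1\geq3$ dimensions with $M_P=1$. Each axion is described by a $d$-form field strength or, equivalently, by its Hodge dual, a conserved current $j_a$. Up to boundary terms the action is
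\be\label{action}
S=\int\!\sqrt g\,\Big(-\frac R2+\Lambda+\frac12G_{IJ}(\phi)\,\partial\phi^I\!\cdot\partial\phi^J+\frac12\cK^{ab}(\phi)\,j_a\!\cdot j_b\Big),\qquad \nabla\!\cdot j_a=0\,.
\ee
Here $G_{IJ}$ and $\cK_{ab}$ are arbitrary smooth positive matrices, and $\cK^{ab}$ is the inverse of $\cK_{ab}$. We write $\nu=\sqrt{d(d-1)}$ and $\Lambda=-\nu^2/2L^2$, with $L=\infty$ for flat space.

For any functions $\chi^a$ one has identically
\be\label{dual}
S=S_{\rm sc}+\frac12\int\!\sqrt g\,\cK^{ab}\,w_a\!\cdot w_b+\int\!\sqrt g\,j_a\!\cdot\partial\chi^a,\qquad w_a=j_a-\cK_{ab}\,\partial\chi^b .
\ee
The last integral is a boundary term. The action $S_{\rm sc}$ is that of gravity coupled to a sigma model for $\Phi=(\phi,\chi)$, with the indefinite metric
\be
\la d\Phi,d\Phi\ra=G_{IJ}\,d\phi^Id\phi^J-\cK_{ab}\,d\chi^ad\chi^b .
\ee
The axion shifts are generated by the Killing vectors $k_a=\partial/\partial\chi^a$. Since $S$ does not depend on $\chi$, we will be free to choose the perturbation of $\chi$ as we like.

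\subsection{The Giddings-Strominger geometry}

The wormhole has $ds^2=dt^2+a(t)^2d\Omega_d^2$ and radial currents $j_a^\perp=q_a/a^d$. We choose the background $\chi$ such that $w_a=0$. Then $\Phi$ follows a timelike geodesic~\cite{AOP}, with proper time $\sigma$ and unit tangent $e$:
\be
\dot\Phi=\dot\sigma\,e\,,\qquad \la e,e\ra=-1\,,\qquad \dot\sigma=c/a^d\,,\qquad c>0\,.
\ee
Dots and primes denote derivatives with respect to $t$ and $\sigma$, covariant where appropriate. The throat is at $t=\sigma=0$ and the two ends are at $\sigma=\pm\sigma_\infty$. We consider only regular wormholes, for which the geodesic exists on the closed interval.

With $H=\dot a/a$, the Einstein equations read
\be\label{friedmann}
\dot a^2=F-\Sigma\,,\qquad a^2\dot H=d\,\Sigma-1\,,\qquad F\equiv1+\frac{a^2}{L^2}\,,\qquad \Sigma\equiv\frac{a^2\dot\sigma^2}{\nu^2}\,.
\ee
Define an angle $x\in(-\pi/2,\pi/2)$, of the same sign as $t$, by $\cos^2x=\Sigma/F$. Then
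\be\label{angle}
\tan x=\frac{\nu H}{\dot\sigma}\,,\qquad x'=\frac{d-1/F}{\nu}\,,\qquad x(\sigma_\infty)=\frac\pi2\,.
\ee
We write $b_*=x'(0)$ and $b_c=\sqrt{(d-1)/d}$. In flat space $x=b_c\sigma$ and $b_*=b_c$. In AdS, $x$ is strictly convex for $\sigma>0$.

We also need the odd function
\be\label{zeta}
\zeta(\sigma)=\frac{\cot x}{x'}+\int_0^\sigma\!d\tilde\sigma\,\frac{x''}{x'^2}\cot x\,,\qquad \zeta'=-\frac1{\sin^2x}\,,\qquad \zeta=\frac1{b_*^2\sigma}+{\cal O}(\sigma)\,.
\ee
It describes the response to a change of throat size. Indeed, $c/\cos x=\nu a^{d-1}\sqrt F$, so $x'$ depends on $c$ and $x$ only through $c/\cos x$. Differentiating $\sigma=\int dx/x'$ therefore gives
\be\label{response}
\zeta=-\frac{\partial\sigma}{\partial\ln c}\Big|_a\,,\qquad \zeta_\infty\equiv\zeta(\sigma_\infty)=-\frac{d\sigma_\infty}{d\ln c}\,.
\ee
In flat space $\zeta_\infty=0$.

Finally, we set
\be\label{kf}
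\kappa=d-\frac{\nu\cot x}{\zeta}\,,\qquad f=\frac{1-\kappa\Sigma}{a^2H}\,.
\ee
By (\ref{zeta}), $\zeta\tan x$ is smooth and at least $1/x'$, with equality at the throat. Hence $1/F\leq\kappa<d$, and $\kappa\Sigma=1$ at $t=0$. Since $H$ has a simple zero there, $f$ is smooth. The equation for $\zeta'$ gives $\dot\kappa/H=(d-\kappa)(\kappa F-1)/\dot a^2$. Using (\ref{friedmann}) and $\dot\Sigma=-2(d-1)H\Sigma$, one then finds
\be\label{ricf}
a^2\big(\dot f+dHf-f^2\big)-(d-2)-\kappa^2\Sigma=\Sigma\left[\frac{(d-\kappa)(\kappa F-1)}{\dot a^2}-\frac{\dot\kappa}{H}\right]=0\,.
\ee

\subsection{What counts as a negative mode}

Let $Q$ be the term of second order in the expansion of (\ref{action}). We consider real, smooth, compactly supported perturbations of the metric, the saxions and the conserved currents. Thus the fluxes and the asymptotic saxion values are fixed. Positivity on this space extends to its completion.

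Because of the conformal factor, $Q$ is unbounded below. As in~\cite{LSS,HMMTV,MM}, we call a perturbation {\it physical} if it obeys the linearized Hamiltonian and momentum constraints, which are the equations of the lapse and the shift. A {\it negative mode} is a physical perturbation with $Q<0$, and a wormhole without one is {\it stable}. Both $Q$ and the constraints are invariant under linearized diffeomorphisms. The definition therefore requires no choice of gauge-invariant variables.

\section{The effect of fluctuations}\label{proof}

\subsection{A criterion for stability}

Our first condition is
\be\label{L}
G_{IJ}\dot\phi^I\dot\phi^J\leq\nu^2H^2\,,\qquad\text{or equivalently}\qquad|\phi'|^2\leq\tan^2x\,. \tag{L}
\ee
It forces the saxions to be at rest at the throat, so that the wormhole is reflection symmetric.

At the throat the saxion directions are then orthogonal to $e$. Let $W(\sigma)$ be their parallel transport along the geodesic. This space is spacelike and orthogonal to $e$, and its orthogonal complement is negative definite. Let $\cR$ be the tidal operator, with the sign fixed by writing the Jacobi equation as $s''+\cR s=0$. Let $\cR_W$ be $\cR$ restricted to $W$ and orthogonally projected onto $W$. The second condition is that
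\be\label{J}
\Omega'=\Omega^2+\cR_W\,,\qquad\Omega(0)=0 \tag{J}
\ee
has a solution for $|\sigma|<\sigma_\infty$. This solution is a symmetric operator on $W$. By Sturm comparison, it exists if $\cR_W\leq b^2$ for some $b\leq\pi/2\sigma_\infty$.

The axion directions are timelike and hence complementary to $W$. There is therefore a unique $u^a(\sigma)$ such that
\be
k_u\equiv u^ak_a=e+n\,,\qquad n\in W\,,
\ee
and $n(0)=0$. We write $\nabla k_u\equiv u^a\nabla k_a$, so that $u$ is not differentiated. The third condition is
\be\label{T}
M\zeta<1\,,\qquad\text{where}\qquad M\equiv\la\nabla_ek_u+\Omega n,\,n\ra\,. \tag{T}
\ee
The product $M\zeta$ is smooth, and (T) includes its value at the throat.

\begin{theorem}\label{general}
If (L), (J) and (T) hold, then $Q\geq0$ for every perturbation obeying the linearized Hamiltonian constraint. In particular, the wormhole is stable. For partial waves with $\ell\geq1$, condition (T) can be replaced by the weaker condition $\nu M\cot x<d$.
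\end{theorem}

The proof occupies the rest of this section.

\subsection{The quadratic action}

By spherical symmetry, different harmonics on $S^d$ do not mix in $Q$. We use the ADM form of the action, with lapse $N$, shift $N^i$ and slice metric $h_{ij}$, and write $\hat g_{ij}$ for the unit sphere.

The tensor and vector harmonics are harmless. For $h=a^2\hat g\,e^{\gamma}$, with $\gamma$ transverse and traceless, the volume element is unchanged and the matter terms do not contribute. One finds
\be
Q=\frac18\int dt\,d\Omega\;a^d\Big[\dot\gamma_{ij}\dot\gamma^{ij}+\frac{\nabla_k\gamma_{ij}\nabla^k\gamma^{ij}+2\gamma_{ij}\gamma^{ij}}{a^2}\Big]\geq0\,.
\ee
For vector harmonics we choose the gauge $\delta h_{ij}=0$. Only a divergence-free shift and a tangential current remain, and
\be
Q=\frac12\int dt\,d\Omega\;a^d\Big[\nabla_{(i}N_{j)}\nabla^{(i}N^{j)}+\cK^{ab}j^\parallel_a\!\cdot j^\parallel_b\Big]\geq0\,.
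\ee

Now consider a normalized scalar harmonic with eigenvalue $\lambda=\ell(\ell+d-1)$, and set
\be
\mu=(d-1)(\lambda-d)\,.
\ee
Note that $\mu\lambda\geq0$ for all $\ell$. After a diffeomorphism of the sphere we have
\be
N=1+A\,,\qquad N^i=\nabla^iB\,,\qquad h_{ij}=a^2e^{2\psi}\hat g_{ij}\,.
\ee
With $\Phi$ unperturbed, the action $S_{\rm sc}$ is
\be\label{adm}
S_{\rm sc}=\int dt\,d\Omega\;a^de^{d\psi}\left[\frac{E_{ij}E^{ij}-E^2-\dot\sigma^2}{2N}+N\Big(\Lambda-\frac{R_h}2\Big)\right],
\ee
where
\begin{align}
E^i{}_j&=(H+\dot\psi-\nabla B\cdot\nabla\psi)\,\delta^i_j-\nabla^i\nabla_jB\,,\\
R_h&=(d-1)\,a^{-2}e^{-2\psi}\big[d-2\nabla^2\psi-(d-2)(\nabla\psi)^2\big]\,.
\end{align}
We expand (\ref{adm}) using $\int(\nabla_i\nabla_jB)^2=\lambda(\lambda-d+1)B^2$, integrate the $\psi\dot\psi$ term by parts, and insert (\ref{friedmann}). This gives the first three terms in (\ref{quad}) below, together with $-\dot\sigma^2A^2$.

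Next we perturb $\Phi$ by a vector $s$ orthogonal to $e$. Since $e$ is parallel, the term linear in $s$, which is proportional to $\la e,\nabla_\mu s\ra$, vanishes for every spacetime metric. Hence $s$ does not mix with the metric and contributes only the usual second variation of a sigma model. Adding the $w^2$ term of (\ref{dual}), we obtain
\begin{align}\label{quad}
2Q=\int dt\,a^d\Big\{&-\frac{d-1}d\,\Theta^2+\frac{\mu\lambda}d\,B^2-\frac\mu{a^2}\big[2A\psi+(d-2)\psi^2\big]\nonumber\\
&+\la\pi,\pi\ra+\frac{\lambda}{a^2}\la s,s\ra-\dot\sigma^2\la\cR s,s\ra+\cK^{ab}w_a\!\cdot w_b\Big\}\,.
\end{align}
Here
\be
\Theta=d(\dot\psi-HA)+\lambda B\,,\qquad\pi=\dot s-\dot\sigma A\,e
\ee
are the perturbations of the mean curvature and of the normal derivative $\partial_\perp\Phi$.

The normal component of $w_a$ is $j_a^\perp+\la k_a,\partial_\perp\Phi\ra$. By Killing's equation, its perturbation is
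\be\label{wperp}
w_a^\perp=\delta j_a^\perp-\dot\sigma\la\nabla_ek_a,s\ra+\la k_a,\pi\ra\,,\qquad \delta j_a^\perp=\frac{\delta\rho_a-d\,\psi\,q_a}{a^d}\,.
\ee
Here $\delta\rho_a$ is the perturbation of the flux per unit solid angle, which is independent of $A$ and $B$.

\subsection{Choosing the axion and the slicing}

Suppose we are given a perturbation, with fields $\psi_0$, $\delta\phi_0$ and $\delta\rho_a$, which obeys the Hamiltonian constraint. There is a unique $\delta\chi_0$ with $s_0=(\delta\phi_0,\delta\chi_0)\in W$. For a function $T(t)$ to be determined, we choose $\delta\chi=\delta\chi_0+\dot\sigma Tu$ and then shift the slices by $-T$. This leaves $\delta\rho_a$ unchanged and removes the component of $\delta\Phi$ along $e$. Thus (\ref{quad}) applies, with
\be\label{shift}
s=s_0+\dot\sigma Tn\in W\,,\qquad\psi=\psi_0-HT\,.
\ee

We will complete squares around the reference values
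\be\label{hats}
\hat B=f\psi\,,\qquad\hat\Theta=(\lambda-d)f\psi\,,\qquad\hat\pi=p\,e-\dot\sigma\,\Omega s+\eta\,,\qquad p=\frac{\lambda-d}d\,\kappa\dot\sigma\psi\,,
\ee
where $\eta$ is orthogonal to both $W$ and $e$. We claim that smooth, compactly supported $T$ and $\eta$ can be chosen such that
\be\label{match}
\delta j_a^\perp=\dot\sigma\la\nabla_ek_a,s\ra-\la k_a,\hat\pi\ra\qquad\text{for all }a\,.
\ee

First contract (\ref{match}) with $u^a$. Since $k_u=e+n$, the vector $\eta$ drops out, and $u^aq_a/a^d=\dot\sigma$. Inserting (\ref{shift}) and using $\dot\sigma=\nu H\cot x=H(d-\kappa)\zeta$, we obtain an algebraic equation for $T$:
\be\label{Teq}
H\,{\cal D}\,T=\Big(d-\kappa+\frac{\lambda\kappa}d\Big)\psi_0+\la\nabla_ek_u+\Omega n,s_0\ra-\frac{u^a\delta\rho_a}{c}\,,
\ee
where
\be
{\cal D}=(d-\kappa)(1-M\zeta)+\frac{\lambda\kappa}d\,.
\ee
Condition (T) gives ${\cal D}>0$. For $\ell\geq1$ we have $\lambda\geq d$ and hence ${\cal D}\geq d-\nu M\cot x$, so the weaker condition of the theorem suffices.

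It remains to deal with the zero of $H$. At the throat $H=\dot\phi=0$, and the linearized Hamiltonian constraint reduces to $\delta R_h=\delta(\cK^{ab}j^\perp_aj^\perp_b)$. At that point $k_u=e$, so that $\la\nabla_ek_u,s_0\ra=\frac12u^au^b\,\delta\phi_0^I\partial_I\cK_{ab}$. The constraint thus reads
\be
\frac{\mu\,\psi_0}{a^2}=\dot\sigma\,u^a\delta j_a^\perp-\dot\sigma^2\la\nabla_ek_u,s_0\ra\qquad\text{at }t=0\,.
\ee
Since $\kappa\Sigma=1$ and $n=0$ there, this says precisely that the right-hand side of (\ref{Teq}) vanishes at $t=0$. Hence $T$ is smooth.

The remaining equations in (\ref{match}) fix $\eta$. The map $\eta\mapsto\la k_a,\eta\ra$ is injective, because a non-zero $\eta$ is timelike while a vector orthogonal to all $k_a$ is spacelike. Its image is annihilated by $u^a$. Counting dimensions, the image is the whole annihilator of $u^a$. This proves the claim.

\subsection{The sum of squares}

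Write $\Delta B=B-\hat B$, $\Delta\Theta=\Theta-\hat\Theta$ and $\Delta\pi=\pi-\hat\pi$. By (\ref{wperp}) and (\ref{match}) we have $w_a^\perp=\la k_a,\Delta\pi\ra$. Therefore $\cK^{ab}w^\perp_aw^\perp_b$ cancels the axionic part of $\la\Delta\pi,\Delta\pi\ra$ and leaves only the saxionic part, $|\Delta\pi_\phi|^2=G_{IJ}\Delta\pi^I\Delta\pi^J$. Since $W$ is parallel, $\dot s\in W$, and we get
\be
\la\pi,\pi\ra+\cK^{ab}w^\perp_aw^\perp_b=|\Delta\pi_\phi|^2+2\dot\sigma Ap+p^2-2\dot\sigma\la\dot s,\Omega s\ra-\dot\sigma^2|\Omega s|^2+|\eta|^2,
\ee
with $|\eta|^2\equiv-\la\eta,\eta\ra\geq0$. Similarly,
\be
-\frac{d-1}d\Theta^2+\frac{\mu\lambda}dB^2=-\frac{d-1}d\Delta\Theta^2+\frac{\mu\lambda}d\Delta B^2-2\mu f\psi(\dot\psi-HA)-\mu f^2\psi^2.
\ee

We insert both expressions in (\ref{quad}) and collect three groups of terms.

The explicit terms in $A$ are $2A\,(\dot\sigma p+\mu Hf\psi-\mu\psi/a^2)$. They vanish by (\ref{kf}) and (\ref{hats}).

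For the terms in $s$, we integrate by parts using $a^d\dot\sigma=c$. They become $\lambda|s|^2/a^2+\dot\sigma^2\la s,(\Omega'-\Omega^2-\cR_W)s\ra$, and the second piece vanishes by (J).

For the terms in $\psi$, we integrate by parts and use $p^2=\mu(\lambda/d-1)\kappa^2\Sigma\psi^2/a^2$. By (\ref{ricf}) they become
\be
\mu\psi^2\Big[\dot f+dHf-f^2-\frac{d-2}{a^2}\Big]+p^2=\frac{\mu\lambda}d\,\frac{\kappa^2\Sigma}{a^2}\,\psi^2 .
\ee

Altogether,
\begin{align}\label{squares}
2Q=\int dt\,a^d\Big\{&\frac{\mu\lambda}d\Big(\frac{\kappa^2\Sigma}{a^2}\psi^2+\Delta B^2\Big)+\frac\lambda{a^2}|s|^2+|\eta|^2+\cK^{ab}w^\parallel_a\!\cdot w^\parallel_b\nonumber\\
&+|\Delta\pi_\phi|^2-\frac{d-1}d\,\Delta\Theta^2\Big\}\,.
\end{align}
The last term is the only negative one. It is what remains of the conformal factor problem.

Neither (\ref{hats}) nor (\ref{match}) involves $A$, so (\ref{squares}) remains true if $A$ is varied with all other fields fixed. The lapse enters only through $\Delta\Theta\supset-dHA$ and $\Delta\pi_\phi\supset-\dot\phi A$. The Hamiltonian constraint is therefore
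\be
(d-1)\,H\,\Delta\Theta=G_{IJ}\,\dot\phi^I\Delta\pi^J .
\ee
For $t\neq0$, the Cauchy-Schwarz inequality and (L) now give
\be
\frac{d-1}d\,\Delta\Theta^2\leq\frac{|\dot\phi|^2}{\nu^2H^2}\,|\Delta\pi_\phi|^2\leq|\Delta\pi_\phi|^2 .
\ee
Hence $Q\geq0$, which proves Theorem~\ref{general}.

\section{Applications}\label{apps}

\subsection{Axion-dilaton pairs}\label{pairs}

Many reflection-symmetric wormholes lie in a totally geodesic product of planes,
\be\label{planes}
\sum_{\alpha=1}^r\big(d\phi_\alpha^2-e^{2\beta_\alpha\phi_\alpha}d\chi_\alpha^2\big)\,,\qquad\beta_\alpha\geq0\,,
\ee
where the $\phi_\alpha$ are saxions and the $\chi_\alpha$ are axions of the full theory. Let $e_\alpha>0$ be the rate of proper time in plane $\alpha$, so that $\sum e_\alpha^2=1$. The solution is
\be
e^{\beta_\alpha\phi_\alpha}\propto\cos(b_\alpha\sigma)\,,\qquad b_\alpha=\beta_\alpha e_\alpha\,,\qquad b\equiv\max_\alpha b_\alpha\,.
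\ee
It is regular if $b\,\sigma_\infty<\pi/2$. In flat space this means $b<b_c$. For a single pair in four dimensions, it is the bound $\beta<2\sqrt{2/3}$ of~\cite{HMS}, whose $\beta$ is our $2b$.

In each plane, the parallel unit normal $\hat s_\alpha$ of the geodesic satisfies $\cR\hat s_\alpha=b_\alpha^2\hat s_\alpha$. Since (\ref{planes}) is totally geodesic, the $\hat s_\alpha$ lie in $W$, and their span is invariant under $\cR_W$ and $\Omega$. With a suitable orientation,
\be
n=\sum_\alpha e_\alpha\sin(b_\alpha\sigma)\,\hat s_\alpha\,,\qquad \nabla_ek_u=n'\,,\qquad\Omega\hat s_\alpha=b_\alpha\tan(b_\alpha\sigma)\,\hat s_\alpha\,.
\ee
It follows that
\be\label{Mphi}
M=\sum_\alpha e_\alpha^2\,b_\alpha\tan(b_\alpha\sigma)\,,\qquad|\phi'|^2=\sum_\alpha e_\alpha^2\tan^2(b_\alpha\sigma)\,.
\ee
All other fields of the theory enter our criterion only through (J).

\begin{theorem}\label{models}
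Consider a regular reflection-symmetric wormhole which lies in a totally geodesic product (\ref{planes}), and suppose that $\cR_W\leq b^2$ in the full theory. Define
\be
\Gamma=b\tan(b\,\sigma_\infty)\,\zeta_\infty\,.
\ee
\begin{itemize}
\item[(a)] If $\Gamma\leq1$, the wormhole is stable. This is always the case in flat space.
\item[(b)] In AdS with $D\geq4$, one has $\Gamma<1$ whenever $b\leq b_c$, for any throat size.
\item[(c)] If (L) holds, there are no negative modes with $\ell\geq1$, whatever the value of $\Gamma$.
\end{itemize}
\end{theorem}

Condition (J) follows from $\cR_W\leq b^2$ and regularity. The case $b=0$ is immediate, so let $b>0$. By symmetry it suffices to consider $\sigma>0$.

For (a), define
\be\label{Y}
Y_b(\sigma)=\frac{\cot b\sigma}{b}-\zeta\,,\qquad Y_b'=\frac1{\sin^2x}-\frac1{\sin^2b\sigma}\,.
\ee
The hypothesis $\Gamma\leq1$ means $Y_b(\sigma_\infty)\geq0$. We first show that it implies $b<b_*$. In flat space this is just regularity. In AdS, convexity gives $x>b_*\sigma$, so $Y_{b_*}$ decreases strictly from $Y_{b_*}(0)=0$. As $Y_b$ is decreasing in $b$, any $b\geq b_*$ would give $Y_b(\sigma_\infty)<0$.

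Thus $b<b_*$ and $b\sigma<x$, which gives (L) by (\ref{Mphi}). Moreover $Y_b'<0$, so $Y_b>0$ for $\sigma<\sigma_\infty$. Hence $M\zeta\leq b\tan(b\sigma)\,\zeta<1$, and the limit at the throat is at most $b^2/b_*^2<1$. This is (T), and (a) follows from Theorem~\ref{general}.

For (b), write
\be
\delta\equiv\frac\pi{2b_c}-\sigma_\infty=\int_0^{\pi/2}\!h\,dx\,,\qquad h=\frac1{b_c}-\frac1{x'}=\frac{\nu\,(F-1)}{(d-1)(dF-1)}\,.
\ee
From $c/\cos x=\nu a^{d-1}\sqrt F$ one finds
\be\label{hrate}
\frac{\partial\ln h}{\partial\ln c}\Big|_x=\frac{2(d-1)F}{(dF-1)^2}\leq\frac2{d-1}\,.
\ee
For $d\geq3$ this gives $\zeta_\infty=d\delta/d\ln c\leq\delta$. Therefore $\Gamma\leq b_c\delta\cot(b_c\delta)<1$.

For (c), expanding (L) at the throat gives $\sum e_\alpha^2b_\alpha^2\leq b_*^2$. The Cauchy-Schwarz inequality applied to (\ref{Mphi}) then gives $M\leq b_*\tan x$. Since $\nu b_*<d$, the weaker condition of Theorem~\ref{general} holds. This completes the proof.

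\subsection{Symmetric moduli spaces}\label{symm}

Let the moduli space be a Riemannian symmetric space of non-compact type. We assume that its isometry algebra has a grading $\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$, reversed by the Cartan involution $\vartheta$, and that the axions are the shifts generated by $\mathfrak g_1$. Examples are products of $SL(2,\mathbb R)/SO(2)$ with arbitrary curvatures, the space $Sp(2m,\mathbb R)/U(m)$, and the Narain space $O(m,m)/O(m)\times O(m)$ with the $B$-field components as axions. We show that every regular reflection-symmetric wormhole in such a theory meets the hypotheses of Theorem~\ref{models}.

Place the throat at the base point. The tangent $e$ is purely axionic there and corresponds to an element of $\mathfrak g_1$. We use the spectral theorem for positive Jordan triple systems~\cite{Loos}. It states that each element of $\mathfrak g_1$ is a linear combination of elements $X_\alpha\in\mathfrak g_1$ such that the pairs $X_\alpha,\vartheta X_\alpha$ generate mutually commuting $\mathfrak{sl}(2,\mathbb R)$ algebras. These algebras define the totally geodesic product (\ref{planes}).

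Let $Z_\alpha$ be their Cartan generators, normalized by $[Z_\alpha,X_\alpha]=2X_\alpha$, and let $(m_\alpha)$ be a joint weight on $\mathfrak g$. The grading implies $({\rm ad}\sum X_\alpha)^3=0$. The diagonal $\mathfrak{sl}(2,\mathbb R)$ therefore has spins at most one, and $\sum m_\alpha\leq2$. The set of weights is invariant under separate sign changes, so $\sum|m_\alpha|\leq2$.

The Riemannian tidal operator in the direction of $e$ is $-({\rm ad}\,P)^2$, where $P$ is conjugate to $\frac12\sum b_\alpha Z_\alpha$. Passing to imaginary axions reverses this sign. At the throat we thus have
\be
0\leq\cR_W\leq\max_{(m_\alpha)}\Big(\frac12\sum_\alpha|m_\alpha|\,b_\alpha\Big)^2\leq b^2 .
\ee
The curvature remains covariantly constant under the continuation, so the bound holds along the whole geodesic.

As an example, take the Neveu-Schwarz sector of a string on $T^6$. The Narain space with $m=6$ and the axio-dilaton contain 16 axions and 22 saxions. Four planes with $\beta_\alpha^2=2$ and $e_\alpha=1/2$ give a wormhole with $b^2=1/2<2/3$. It is stable against fluctuations of the metric and of all 38 moduli.

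\subsection{The axiverse}\label{axiverse}

Symmetry of the moduli space is not essential. Consider 4d ${\cal N}=1$ supergravity with saxions $y^I$ and K\"ahler potential $K=-\ln P(y)$, where $P$ is homogeneous of degree $k$. Then $G_{IJ}=\cK_{IJ}=\frac12K_{IJ}$, with subscripts on $K$ denoting derivatives. The homogeneous wormholes of~\cite{MRVV} are the reflection-symmetric solutions whose saxions and axions both move along a fixed ray in $y$-space.

Homogeneity gives
\be\label{euler}
K_{IJ}\,y^Iy^J=k\,,\qquad K_{IJL}\,y^L=-2K_{IJ}\,,\qquad K_{IJLN}\,y^Ly^N=6K_{IJ}\,.
\ee
By the first two relations, the ray and its axion span a totally geodesic plane with $b^2=2/k$.

The connection of the sigma model is built from $K_{IJL}$. Its curvature is built from $K_{IJLN}$ and $K_{IJM}K^{MO}K_{OLN}$. Parallel transport along the geodesic involves one contraction with $y$, and the tidal operator involves two. By (\ref{euler}), both act in the same way on each direction which is $K$-orthogonal to the ray, and this action depends only on $k$.

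We may therefore compute it for $P=(y^1y^2)^{k/2}$. This is a product of two planes with $\beta_\alpha^2=4/k$ and $e_\alpha^2=1/2$, so both eigenvalues of $\cR_W$ equal $2/k$. Hence $\cR_W=b^2$ for every $P$, and Theorem~\ref{models} applies.

In flat space regularity means $k>3$. {\it All these wormholes are stable, whatever the number of axions and the form of $P$.} The argument applies factor by factor to sums of such K\"ahler potentials. For instance, the tree-level, large-volume heterotic potential $K=-\ln y^0-\ln P_3(y)$, with $P_3$ the cubic volume polynomial, gives regular wormholes for $0<e_0^2<1/3$. They are stable for every Calabi-Yau threefold.

\section{Instabilities}\label{inst}

We now show that the hypotheses above reflect actual negative modes.

\begin{theorem}\label{unstable}
\begin{itemize}
\item[]
\item[(a)] In any theory (\ref{action}), a wormhole which violates (L) somewhere has infinitely many negative modes. This includes every wormhole without reflection symmetry.
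\item[(b)] A reflection-symmetric AdS wormhole of a single axion-dilaton pair has a negative mode if $\Gamma>1$ and $b\neq b_*$.
\item[(c)] There are regular reflection-symmetric wormholes in flat space which have no negative mode with $\ell=0$, but arbitrarily many with $\ell\geq1$.
\end{itemize}
\end{theorem}

\subsection{Wormholes without reflection symmetry}

For $\ell=0$ there is no momentum constraint. With $\xi=\delta\phi$, the terms of $2Q$ which are quadratic in $A$ and the velocities are
\be\label{kin}
a^d\Big[-\nu^2(\dot\psi-HA)^2+|\dot\xi-A\dot\phi|^2\Big]\,.
\ee
Suppose that $|\dot\phi|^2>\nu^2H^2$ on a closed interval. Set $\xi=0$ and take any $\psi$ supported in that interval. The Hamiltonian constraint determines $A$ algebraically, and leaves
\be
2Q=\int dt\,a^d\left[-\frac{\nu^2|\dot\phi|^2}{|\dot\phi|^2-\nu^2H^2}\,\dot\psi^2+U\psi^2\right]
\ee
with a bounded function $U$. This is negative whenever the support of $\psi$ is short enough. Disjoint supports give an infinite-dimensional negative subspace. A wormhole without reflection symmetry has $\dot\phi\neq0$ at the throat, where $H=0$, so it violates (L). This proves (a).

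The mechanism is the wrong-sign kinetic term known from vacuum decay with gravity~\cite{LRT}. Combining (a) with Sect.~\ref{symm}, a regular flat-space wormhole of those symmetric moduli spaces is stable if and only if it is reflection symmetric.

\subsection{Small and large wormholes in AdS}

For a single pair the solution is $e^{b\phi}=(q/c)\cos b\sigma$. If $b>b_*$, then (L) fails near the throat and (a) applies. We may thus assume $b<b_*$ and $\Gamma>1$.

Varying $c$ at fixed $q$ gives a smooth even solution of the linearized equations. By (\ref{response}), its dilaton perturbation at fixed $a$ is
\be
\xi=-\frac1b\big(1-b\tan(b\sigma)\,\zeta\big)\,\delta\ln c=-\tan(b\sigma)\,Y_b\,\delta\ln c\,.
\ee
By (\ref{Y}), the function $Y_b$ decreases with non-zero slope from $+\infty$ to a negative value. So $\xi$ has simple zeros at some $t=\pm t_1$.

Choose the gauge $\psi=0$ near $\pm t_1$. Eliminating $A$ there by the constraint, (\ref{kin}) gives $\dot\xi^2$ the positive coefficient $a^d\nu^2H^2/(\nu^2H^2-\dot\phi^2)$. Let $z$ equal our solution for $|t|<t_1$ and vanish outside. Then $Q[z]=0$, since the boundary terms vanish.

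Now add $\epsilon v$, where $v$ is a physical perturbation supported near $t_1$ whose dilaton component is non-zero at $t_1$. Because $\dot\xi$ jumps at $t_1$, the action $Q[z+\epsilon v]$ has a non-zero term linear in $\epsilon$. It is therefore negative for small $\epsilon$ of one sign. Smoothing the corners of $\xi$, with $A$ determined by the constraint, preserves this sign. This proves (b).

The threshold has a simple meaning. At fixed boundary dilaton, $q=c\,e^{b\phi_\infty}/\cos(b\sigma_\infty)$, and hence
\be
\frac{d\ln q}{d\ln c}=1-\Gamma\,.
\ee
Since $c$ increases with the throat radius, Theorems~\ref{models}(a) and~\ref{unstable}(b) combine into the following statement. {\it For $b\neq b_*$, a reflection-symmetric axion-dilaton wormhole in AdS is stable if and only if $dq/dc\geq0$.}

Both signs occur for $b_c<b<1/b_c$. As $c$ grows, $\sigma_\infty$ falls from $\pi/2b_c$ to $\pi b_c/2$, so regular solutions exist only above a minimal size. Close to that size $\Gamma\to\infty$, while (\ref{hrate}) shows that $\Gamma\to0$ for large wormholes. An unstable small branch and a stable large branch were also found for other AdS wormholes in~\cite{MS}.

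\subsection{Beyond minisuperspace}

Take $D=4$, $\Lambda=0$, one canonical saxion and two axions with
\be
\cK_{ab}={\rm diag}\big(e^{2\beta\phi},e^{-2\beta\phi}\big)\,,\qquad q_1=q_2\,.
\ee
The forces on the saxion cancel. The Giddings-Strominger wormhole with $\phi=0$ is therefore a regular solution for every $\beta$, and it satisfies (L).

Consider the symmetry which exchanges the axions and reverses $\phi$. The even perturbations are those of a single axion without dilaton, and they are stable by Theorem~\ref{models}. The odd ones are $\xi=\delta\phi$ and $j_-=(j_1-j_2)/\sqrt2$. They obey both constraints with an unperturbed metric.

Write $j_-^\perp=\rho/a^3$. For $\ell\geq1$, current conservation fixes the tangential component, and
\be
2Q=\int dt\,a^3\left[\dot\xi^2+\frac\lambda{a^2}\xi^2+\Big(\frac\rho{a^3}-2\beta\dot\sigma\xi\Big)^2-2\beta^2\dot\sigma^2\xi^2+\frac{\dot\rho^2}{\lambda a^4}\right].
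\ee
For $\ell=0$ the fixed flux forces $\rho=0$ and the last term is absent. The bracket is then $\dot\xi^2+2\beta^2\dot\sigma^2\xi^2$, which is positive.

For $\ell\geq1$ we take $\xi=\cos x$ and $\rho=2\beta\epsilon c\,\xi$. With $a^2\dot\sigma^2=6\cos^2x$ and $x=\sqrt{2/3}\,\sigma$, the integrals are elementary:
\be
2Q=\frac{\pi c}{b_c}\left[\frac{\lambda+2}6+\beta^2\Big(\frac{2\epsilon^2}\lambda+2(1-\epsilon)^2-1\Big)\right].
\ee
Since $\xi$ vanishes linearly at $x=\pm\pi/2$, this value is approached by compactly supported perturbations. Choosing $\epsilon=\lambda/(\lambda+1)$, we find a negative mode in every harmonic with
\be
\beta^2>\frac{(\lambda+1)(\lambda+2)}{6(\lambda-1)}\,,\qquad\lambda=\ell(\ell+2)\,.
\ee
Such modes are present at $\ell=1$ for $\beta^2>5/3$, and their number grows without bound with $\beta$. This proves (c).

The action is lowered when the two fluxes separate on the sphere, each moving to where the saxion makes it cheaper. Here $n=0$, so (T) holds, and it is the curvature condition (J) which fails.

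\section{Conclusions}\label{conc}

We have related the negative modes of axion wormholes to the geometry of a geodesic in moduli space. The identity (\ref{squares}) gives a proof of the known 4d stability results and extends them to all dimensions, to AdS and to arbitrarily many fields. In particular, the standard toroidal wormholes and the regular homogeneous wormholes of the axiverse cannot be dismissed on the grounds of negative modes in the metric and moduli. Stability is not automatic, however, and a minisuperspace calculation can miss its failure.

These results have definite limits. For a general moduli space, Theorem~\ref{general} is only sufficient. The single borderline case $b=b_*$ in AdS is left open. We have included only the fields in (\ref{action}), and not Kaluza-Klein modes, branes or scalar potentials. In AdS we hold the flux fixed, a boundary condition whose holographic status is questioned in~\cite{MM}, and we say nothing about other boundary conditions.

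We have also adopted the usual restriction to real perturbations on the constraint surface. Other contours count negative modes differently~\cite{IT}. In particular, the infinite tower of Theorem~\ref{unstable}(a) may signal a failure of this contour rather than a physical decay, as has long been suspected for vacuum decay. Finally, stability does not by itself decide whether a saddle contributes to the Lorentzian path integral~\cite{HKMW}. Any mechanism which removes the stable wormholes found here must come from the choice of contour, from boundary conditions, or from degrees of freedom beyond (\ref{action}).

\end{document}
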